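\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Ramsey graphs with no sparse Ramsey subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the girth Ramsey theorem, there are graphs that are Ramsey for $K_r$ with any number of colours and yet look locally like forests of copies of $K_r$.
We show that such graphs cannot be found inside every Ramsey graph, so the Ramsey version of the Erd\H os--Hajnal girth problem has a negative answer for every $r\ge3$.
More strongly, no $3$-colourable graph can always be avoided.
For instance, there are $K_4$-free graphs that are Ramsey for the triangle with arbitrarily many colours, in which every octahedron-free subgraph is a union of four triangle-free graphs.
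\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite, with no loops or parallel edges, and a graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$.
For $r\ge3$, let $\rho_r(G)$ be the least $k\ge1$ such that the edges of $G$ can be coloured with $k$ colours leaving no $K_r$ monochromatic.
Ramsey's theorem says that $\rho_r$ is unbounded on complete graphs.
It stays unbounded under severe local restrictions.
Folkman~\cite{Fol70} found $K_{r+1}$-free graphs with $\rho_r>2$, and Ne\v set\v ril and R\"odl~\cite{NR76} extended this to any number of colours.

To describe how far this can be taken, call a graph a \emph{$K_r$-forest} if it can be built by adding copies of $K_r$ one at a time, each meeting the union of the earlier ones in at most one vertex or in the two ends of an edge.
A graph is \emph{$(r,g)$-sparse} if each of its subgraphs with at most $g$ vertices is a subgraph of a $K_r$-forest.
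The girth Ramsey theorem of Reiher and R\"odl~\cite{RR23} (see also \cite[Theorem~4.8]{Rei24}) implies that for every $g$ there are $(r,g)$-sparse graphs with $\rho_r$ arbitrarily large.

These graphs play the same role for $\rho_r$ as graphs of large girth and large chromatic number play for the chromatic number $\chi$.
Erd\H os and Hajnal (see~\cite{Erd69}) asked whether the latter occur in all graphs of sufficiently large chromatic number.
We study the corresponding question for Ramsey graphs.

\begin{problem}\label{prob:main}
Given $r\ge3$ and $g,k\ge1$, must every graph $G$ with $\rho_r(G)$ sufficiently large have an $(r,g)$-sparse subgraph $H$ with $\rho_r(H)>k$?
\end{problem}

We have not seen Problem~\ref{prob:main} in print in this form, but it belongs to a general question of Christoph and Steiner~\cite{CS26}.
For a graph parameter $\rho$, they call a graph $F$ \emph{$\rho$-avoidable} if for every $k$, all graphs with $\rho$ sufficiently large have an $F$-free subgraph with $\rho\ge k$.
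They ask which graphs are $\rho$-avoidable for natural parameters $\rho$, and they mention locally restricted Ramsey graphs as related work.

The answer for $\chi$ is now known.
R\"odl~\cite{Rod77} proved that the triangle is $\chi$-avoidable, and Steiner~\cite{Ste26} extended this to all odd cycles.
Kohlmeyer and Kruer~\cite{KK26}, building on a construction of Janzer, Steiner, and Sudakov~\cite{JSS26}, showed that the four-cycle is not, which answered the question of Erd\H os and Hajnal negatively.
Nguyen and Walczak~\cite{NW26} then showed that no bipartite graph is $\chi$-avoidable.
For digraphs, Christoph and Steiner~\cite{CS26} settled the case of minimum out-degree, and Charbit and Coulomb~\cite{CC26} obtained a positive result for the dichromatic number of tournaments.
Reiher, R\"odl, and Schacht~\cite{RRS25} studied the subgraphs that occur in all Ramsey graphs for a given graph.
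The counterexamples in~\cite{KK26,NW26} are triangle-free, so they have $\rho_r=1$.

Our main result is the following, where $K_{a,b,c}$ is the complete tripartite graph with parts of sizes $a,b,c$.

\begin{theorem}\label{thm:main}
For all integers $r\ge3$, $s\ge t\ge2$, and $k\ge1$, there is a $K_{r+1}$-free graph $G$ with $\rho_r(G)>k$ such that:
\begin{itemize}
\item every $K_{s,s,t}$-free subgraph $H$ of $G$ satisfies $\rho_r(H)\le t+2$; and
\item every $K_{1,s,t}$-free subgraph $H$ of $G$ satisfies $\rho_r(H)\le t+1$.
\end{itemize}
\end{theorem}

A $3$-connected subgraph of a $K_r$-forest lies in a single copy of $K_r$, by induction on the number of copies.
Since $K_{1,r,2}$ is $3$-connected and has $r+3$ vertices, every $(r,r+3)$-sparse graph is $K_{1,r,2}$-free.
The case $s=r$ and $t=2$ therefore gives the following.

\begin{theorem}\label{thm:negative}
Problem~\ref{prob:main} has a negative answer for all $r\ge3$, $g\ge r+3$, and $k\ge3$.
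\end{theorem}

Every $3$-colourable graph is a subgraph of $K_{t,t,t}$ for some $t\ge2$, so the case $s=t$ yields a second consequence.

\begin{theorem}\label{thm:avoid}
For every $r\ge3$, no $3$-colourable graph is $\rho_r$-avoidable.
\end{theorem}

There is also an arithmetic consequence.
A \emph{Schur triple} is a set $\{a,b,a+b\}$ of positive integers, and a set is \emph{sum-free} if it contains none.
Four distinct Schur triples $S_1,\ldots,S_4$ form a \emph{four-cycle} if there are distinct $a_1,\ldots,a_4$ with $a_i\in S_i\cap S_{i+1}$ for all $i$ modulo $4$.

\begin{theorem}\label{thm:schur}
For every $k\ge1$, there is a finite set of positive integers that is not a union of $k$ sum-free sets, in which every subset with no four-cycle of Schur triples is a union of three sum-free sets.
\end{theorem}

Two cases are left open.
We do not settle Problem~\ref{prob:main} for $k=2$.
We also do not know whether any graph of chromatic number at least four is $\rho_r$-avoidable, so Theorem~\ref{thm:avoid} falls short of a characterisation.
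The first undecided instance is whether $K_4$ is $\rho_3$-avoidable.

The remaining sections prove Theorem~\ref{thm:main}; the short deduction of Theorem~\ref{thm:schur} is at the end of Section~\ref{sec:colour}.

\section{Key lemma}\label{sec:key}

This section introduces the structure carried by our graphs and states the key lemma.
From now on, fix $r\ge3$ and $s\ge t\ge2$, and write $[k]:=\{1,\ldots,k\}$.

An \emph{oriented graph} is a graph in which each edge has been given a direction; the directed edges are \emph{arcs}.
Cliques, stable sets, and colourings of an oriented graph are those of its underlying graph.
A \emph{cone system} is an oriented graph $G$ together with, for each vertex $v$, a permutation $\sigma_v$ of the out-neighbours of $v$.
The orbits of $\sigma_v$ are the \emph{bases at $v$}, and a \emph{cone} is a pair $(v,B)$ where $B$ is a base at $v$.
An arc $(v,x)$ \emph{belongs} to the unique cone $(v,B)$ with $x\in B$.
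Only the partition into bases matters for our arguments; the permutations are a convenient way to encode it in Section~\ref{sec:canonical}.
A triangle is \emph{special} if it consists of a vertex $v$ and two adjacent vertices in the same base at $v$.

Suppose that $B\subseteq V(G)$ has the following property:
\begin{itemize}
\item[(T1)] if $x\in B$ has an out-neighbour in $B$, then all its out-neighbours in $B$ lie in one base at $x$, which we denote by $B_x$.
\end{itemize}
Call $U\subseteq B$ \emph{thin} if $B_x$ is defined for all $x\in U$ and, for every set $W$, at most $s4^{\abs W}$ vertices $x\in U$ satisfy $B_x=W$.
Subsets of thin sets are thin.
We say that $B$ is \emph{tame} if it satisfies (T1) and the following:
\begin{itemize}
\item[(T2)] a subdigraph $J$ of $G[B]$ is $(t+1)$-colourable whenever the vertices with out-degree at least $t$ in $J$ form a thin set.
\end{itemize}
Finally, a cone system is \emph{admissible} if:
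\begin{itemize}
\item it is $K_{r+1}$-free;
\item every copy of $K_r$ in it contains a special triangle; and
\item all of its bases are tame.
\end{itemize}

Here is the key lemma.

\begin{theorem}\label{thm:key}
For every $k\ge1$, there is an admissible cone system $G$ with $\rho_r(G)>k$.
\end{theorem}

In Section~\ref{sec:colour} we derive Theorem~\ref{thm:main} from it.
The proof of Theorem~\ref{thm:key} then has three steps.
Section~\ref{sec:canonical} reduces it to edge-colourings given by one rule on all admissible systems at once.
Section~\ref{sec:line} uses line digraphs to construct tame sets, and Section~\ref{sec:finish} uses these sets to defeat every such rule.

\section{Colouring the subgraphs}\label{sec:colour}

We colour the arcs of a cone by colouring the vertices of its base, as in R\"odl's proof that the triangle is $\chi$-avoidable~\cite{Rod77}.
Tameness allows this when the relevant part of the base is $K_{s,t}$-free.
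Few of the remaining cones can share a base, and tameness lets us handle them with one more colour.
The two counting arguments below are of the kind used in \cite[Lemma~3.2]{NW26}.

\begin{lemma}\label{lem:colour}
Let $G$ be an admissible cone system, and let $H$ be a $K_{s,s,t}$-free subgraph of $G$.
Then the edges of $H$ can be coloured with $t+2$ colours so that no special triangle of $G$ contained in $H$ is monochromatic.
If $H$ is $K_{1,s,t}$-free, then $t+1$ colours suffice.
\end{lemma}

\begin{proof}
We may assume that $V(H)=V(G)$, and we direct the edges of $H$ as in $G$.
The \emph{link} of a cone $(v,B)$ is the subdigraph of $H$ induced on $\{x\in B:(v,x)\in E(H)\}$.
Call a cone \emph{rich} if its link contains $K_{s,t}$, and \emph{poor} otherwise.

If the links of $s$ cones with the same base $W$ contain a common copy of $K_{s,t}$, then $H$ contains $K_{s,s,t}$.
Hence, for every $W$,
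\begin{equation}\label{eq:rich}
\text{the number of rich cones with base $W$ is at most }(s-1)\binom{\abs W}{s}\binom{\abs W}{t}\le s4^{\abs W}.
\end{equation}

Let $(v,B)$ be a cone with link $J$.
We colour the arcs $(v,x)$ with $x\in V(J)$ from $\{0\}\cup[t+1]$ as follows.

Suppose first that the cone is poor.
Let $U$ be the set of vertices with out-degree at least $t$ in $J$.
For each $x\in U$ choose $t$ out-neighbours in $J$; they lie in $B_x$.
Since $J$ is $K_{s,t}$-free, no $t$-set is chosen $s$ times.
So for every $W$, at most $(s-1)\binom{\abs W}t$ vertices $x\in U$ have $B_x=W$, and $U$ is thin.
By (T2), $J$ has a proper colouring $c\colon V(J)\to[t+1]$.
Give $(v,x)$ the colour $c(x)$.

Suppose now that the cone is rich.
Let $U$ be the set of all $x\in V(J)$ such that $B_x$ is defined and the cone $(x,B_x)$ is rich.
By \eqref{eq:rich}, $U$ is thin, so by (T2), $J[U]$ has a proper colouring $c\colon U\to[t+1]$.
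Give $(v,x)$ the colour $c(x)$ if $x\in U$, and the colour $0$ otherwise.

Every edge of $H$ has now been coloured exactly once, and the colour $0$ occurs only in rich cones.
Consider a special triangle in $H$.
It consists of a vertex $v$ and an arc $(x,y)$ in the link of some cone $(v,B)$.
If this cone is poor, then $(v,x)$ and $(v,y)$ have different colours.
The same holds if it is rich and its set $U$ contains $x$ or $y$.
In the remaining case, $(v,x)$ has colour $0$, while $(x,y)$ belongs to the cone $(x,B_x)$, which is poor because $x\notin U$.
Thus the triangle is not monochromatic.

If $H$ is $K_{1,s,t}$-free, then no cone is rich, and the colour $0$ is not used.
This proves Lemma~\ref{lem:colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:key}]
Take the underlying graph of the cone system in Theorem~\ref{thm:key}.
It is $K_{r+1}$-free and has $\rho_r>k$.
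Each of its copies of $K_r$ contains a special triangle, so the colourings in Lemma~\ref{lem:colour} have no monochromatic $K_r$.
This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur} assuming Theorem~\ref{thm:main}]
Let $G$ be given by Theorem~\ref{thm:main} with $r=3$ and $s=t=2$, and let $V(G)=[n]$.
Represent each edge $ij$ with $i<j$ by the integer $4^j-4^i$; these integers are distinct.
Every triangle gives a Schur triple.
Conversely, suppose that $(4^{j_1}-4^{i_1})+(4^{j_2}-4^{i_2})=4^{j_3}-4^{i_3}$.
Comparing digits in base four shows that the multisets $\{j_1,j_2,i_3\}$ and $\{i_1,i_2,j_3\}$ are equal.
So the three arcs $(i_1,j_1)$, $(i_2,j_2)$, $(j_3,i_3)$ enter each vertex as often as they leave it, and since none is a loop, they form a triangle.
Thus the sum-free subsets of our set correspond exactly to the triangle-free sets of edges of $G$.
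The four triangles of a copy of $K_{1,2,2}$ give a four-cycle of Schur triples, so a subset with no such four-cycle corresponds to a $K_{1,2,2}$-free subgraph.
This proves Theorem~\ref{thm:schur}.
\end{proof}

\section{Canonical colourings}\label{sec:canonical}

In this section we show that it is enough to consider edge-colourings in which the colour of an arc depends only on the subsystem that it generates.

A set $Z$ of vertices of a cone system $G$ is \emph{closed} if, for every arc $(v,x)$ with both ends in $Z$, the base at $v$ containing $x$ is a subset of $Z$.
Stable sets are closed, and so are intersections of closed sets.
A closed set induces a cone system, called a \emph{subsystem} of $G$, all of whose cones are cones of $G$.
A subsystem of a subsystem is again a subsystem.

Suppose that the common vertices of cone systems $G_1$ and $G_2$ form a closed set in each, and induce the same subsystem in both.
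The \emph{free amalgam} of $G_1$ and $G_2$ over this subsystem is their union, with no further arcs and with the permutations inherited from the two sides.
Both $G_1$ and $G_2$ are subsystems of it.
A disjoint union is a free amalgam over the empty system.

\begin{lemma}\label{lem:amalgam}
Let $G'$ be a subsystem of a cone system $G$.
A subset of $V(G')$ is tame in $G'$ if and only if it is tame in $G$, and a triangle of $G'$ is special in $G'$ if and only if it is special in $G$.
Consequently, subsystems and free amalgams of admissible systems are admissible.
\end{lemma}

\begin{proof}
Whether a set is tame, or forms a special triangle, depends only on the arcs inside the set and the cones to which they belong.
These are the same in $G'$ and in $G$.
This gives the first assertion and the claim about subsystems.
In a free amalgam, every clique and every cone lies in one of the two sides, which gives the claim about amalgams.
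This proves Lemma~\ref{lem:amalgam}.
\end{proof}

We need the following extension of the Ne\v set\v ril--R\"odl theorem~\cite{NR77} to structures with partial functions.
For such structures, a substructure is induced on a subset closed under all the functions, and a free amalgam is the union of two structures that intersect in a common substructure, with no tuples added to any relation or to the domain of any function.
An \emph{ordered} structure carries in addition an arbitrary linear order of its vertices.
A \emph{copy} of one ordered structure in another is a substructure isomorphic to it by an order-preserving isomorphism.

\begin{theorem}[Evans, Hubi\v cka, and Ne\v set\v ril~\cite{EHN21}]\label{thm:ehn}
Let $\mathcal K$ be a class of finite structures, in a language of relations and partial functions, that is closed under isomorphisms, substructures, and free amalgams.
For all ordered members $A,G$ of $\mathcal K$ and every $k\ge1$, there is an ordered member $G^*$ of $\mathcal K$ with the following property: whenever the copies of $A$ in $G^*$ are coloured with $k$ colours, there is a copy of $G$ in which all copies of $A$ have the same colour.
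\end{theorem}

View a cone system as a structure with one binary relation, the set of arcs, and one binary partial function $(v,x)\mapsto\sigma_v(x)$, defined on the arcs.
Its substructures are exactly its subsystems.
By Lemma~\ref{lem:amalgam}, Theorem~\ref{thm:ehn} applies to the class of admissible systems.

Let $(v,x)$ be an arc of an ordered admissible system.
Its \emph{type} is the isomorphism type of the smallest subsystem containing $v$ and $x$, taken with its order and with the arc $(v,x)$ distinguished.
The type of an arc is the same in every subsystem containing it.
A \emph{$k$-rule} is a map $\varphi$ from the set of all types to $[k]$.
It colours the arcs of all ordered admissible systems simultaneously, and we write $\varphi(v,x)$ for the colour of $(v,x)$.
The next lemma is a standard use of the Ramsey property.

\begin{lemma}\label{lem:rule}
If $\rho_r(G)\le k$ for every admissible system $G$, then there is a $k$-rule under which no ordered admissible system has a monochromatic $K_r$.
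\end{lemma}

\begin{proof}
For an ordered admissible system $G$, let $\Phi(G)$ be the set of $k$-rules under which $G$ has no monochromatic $K_r$.
We first show that $\Phi(G)\ne\emptyset$.

Let $\tau_1,\ldots,\tau_p$ be the types occurring in $G$, and let $A_i$ be the ordered system underlying $\tau_i$.
Put $G_0:=G$, and for $i\in[p]$ let $G_i$ be given by Theorem~\ref{thm:ehn} applied to $A_i$ and $G_{i-1}$.
By the hypothesis, the edges of $G_p$ have a $k$-colouring with no monochromatic $K_r$.
Ordered systems have no nontrivial automorphisms, so each copy of $A_p$ has a well-defined distinguished arc, and these are exactly the arcs of type $\tau_p$.
Colouring each copy by its distinguished arc, we obtain a copy of $G_{p-1}$ in which all arcs of type $\tau_p$ have the same colour.
Repeating this inside that copy with $\tau_{p-1},\ldots,\tau_1$ gives a copy of $G$ in which colours depend only on types.
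Hence $\Phi(G)\ne\emptyset$.

Membership in $\Phi(G)$ depends on finitely many values of a rule, so $\Phi(G)$ is closed in the compact product space of all $k$-rules.
Finitely many ordered admissible systems are subsystems of their disjoint union, ordered one after another, so any finitely many of the sets $\Phi(G)$ have a common element.
By compactness, all of them do.
This proves Lemma~\ref{lem:rule}.
\end{proof}

\section{Tame sets from line digraphs}\label{sec:line}

Our tame sets will be blow-ups of line digraphs of the graphs in the next theorem.
It strengthens a result of Kohlmeyer and Kruer~\cite{KK26}, and rests on the unbalanced random graphs of Pyber, R\"odl, and Szemer\'edi~\cite{PRS95} and of Janzer, Steiner, and Sudakov~\cite{JSS26}.
A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbours.

\begin{theorem}[Nguyen and Walczak {\cite[Theorem~2.1]{NW26}}]\label{thm:nw}
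For all integers $q,\Delta\ge1$, there is a $\lfloor4608q^2\ln(4q)\rfloor$-degenerate graph with chromatic number greater than $q$ in which every subgraph of maximum degree at most $\Delta$ is $2$-degenerate.
\end{theorem}

It is essential below that the degeneracy does not depend on $\Delta$.
We also need two simple facts.

\begin{lemma}[Harner and Entringer {\cite[Theorem~9]{HE72}}]\label{lem:he}
If the arcs of an oriented graph $D$ with $\chi(D)>2^p$ are coloured with $p$ colours, then some two arcs of the form $(w,u)$ and $(u,z)$ have the same colour.
\end{lemma}

\begin{proof}
Label each vertex by the set of colours on the arcs leaving it.
Some arc $(w,u)$ has equally labelled ends, and so its colour occurs on an arc leaving $u$.
This proves Lemma~\ref{lem:he}.
\end{proof}

For the rest of the paper, fix $k\ge1$ and put
\[
I:=\{0,1,\ldots,k\}^k,\qquad m:=\abs I,\qquad q:=2^{k^m},\qquad d:=\lfloor4608q^2\ln(4q)\rfloor,\qquad R:=dm.
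\]
The second fact is a crude form of the known statement that complete graphs have unbounded adaptable chromatic number (see~\cite{EG99,HZ08}).

\begin{lemma}\label{lem:label}
For every nonempty $T\subseteq[k]$, there is $\ell\colon I^2\to T$ such that for every $c\colon I\to T$, some $i,j\in I$ satisfy $c(i)=c(j)=\ell(i,j)$.
\end{lemma}

\begin{proof}
Let $\ell(i,j):=a$ if $a\in T$ and $i,j$ differ in coordinate $a$ and nowhere else, and define the other values arbitrarily.
Given $c$, some $a\in T$ is taken more than $m/(k+1)$ times.
There are only $m/(k+1)$ ways to choose the coordinates other than $a$, so two elements of $c^{-1}(a)$ differ only in coordinate $a$.
This proves Lemma~\ref{lem:label}.
\end{proof}

Now fix a $k$-rule $\varphi$.
For nonempty $T\subseteq[k]$, a \emph{$T$-fan} is an ordered admissible system satisfying the following:
\begin{itemize}
\item its last vertex $x$ has no in-neighbours, and there is exactly one base $W$ at $x$; and
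\item for every $(a_1,\ldots,a_R)\in T^R$, there are pairwise nonadjacent vertices $y_1<\cdots<y_R$ in $W$ with $\varphi(x,y_h)=a_h$ for all $h\in[R]$.
\end{itemize}
The second condition then also holds for shorter sequences, by padding.
The main lemma of this section turns a $T$-fan into a tame set over which no cone can be coloured from $T$ without a monochromatic triangle.

\begin{lemma}\label{lem:tame}
If a $T$-fan exists, then there are an ordered admissible system $P$ and a set $B\subseteq V(P)$ such that:
\begin{itemize}
\item $P[B]$ is triangle-free;
\item $B$ is tame; and
\item for every $c\colon B\to T$, some arc $(z,z')$ of $P[B]$ satisfies $c(z)=c(z')=\varphi(z,z')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be a $T$-fan, with $x$ and $W$ as above.
Since $x$ lies in no base, $A':=A-x$ is a subsystem of $A$.
Let $\ell$ be given by Lemma~\ref{lem:label}, and let $D$ be given by Theorem~\ref{thm:nw} for $q$ and
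\[\Delta:=d+ms4^{\abs W}.\]
List the vertices of $D$ so that each has at most $d$ earlier neighbours, and direct every edge towards its earlier end.
Then $D$ is acyclic, with out-degrees at most $d$.
Put $B:=E(D)\times I$, and for $u\in V(D)$ and $i\in I$ let
\[
X_{u,i}:=\{(e,i):e\text{ enters }u\}\qquad\text{and}\qquad Y_u:=\{(e,j):e\text{ leaves }u,\ j\in I\}.
\]
The sets $X_{u,i}$ partition $B$, and $\abs{Y_u}\le dm=R$.

We build $P$ from the empty system by free amalgamations.
Some of the new vertices will be named by elements of $B$, and we maintain that every arc between two named vertices goes from $X_{u,i}$ to $Y_u$ for some $u$ and $i$.
Process the vertices $u$ of $D$ in the listed order, and for each $u$ process all $i\in I$ in turn.
The step for $(u,i)$ will create the vertices of $X_{u,i}$.
The out-neighbours of $u$ in $D$ come before $u$, so at this step all of $Y_u$ is already present.
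Moreover $Y_u$ is stable, because $D$ has no loops.
The step has two parts.
\begin{itemize}
\item[(a)] List $Y_u$ in the current order as $(e_1,j_1)<\cdots<(e_p,j_p)$.
In $A$, choose pairwise nonadjacent $y_1<\cdots<y_p$ in $W$ with $\varphi(x,y_h)=\ell(i,j_h)$ for all $h\in[p]$.
Add a fresh copy $A'_{u,i}$ of $A'$, identifying the copy of $y_h$ with $(e_h,j_h)$ for each $h$.
This is a free amalgam, since stable sets are closed.
The two orders agree on $Y_u$, so we may take a linear order extending both.
Let $W_{u,i}$ be the copy of $W$.
\item[(b)] For each $z\in X_{u,i}$ in turn, take the free amalgam with a copy of $A$ over $A'_{u,i}$.
This adds one vertex, whose only base is $W_{u,i}$.
Name it $z$ and place it last in the order.
\end{itemize}
Part (a) adds no arc between named vertices.
The named vertices of $A'_{u,i}$ are exactly those of $Y_u$, and they lie in $W_{u,i}$.
So part (b) adds all arcs from $X_{u,i}$ to $Y_u$ and no other arcs between named vertices.

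The resulting ordered system $P$ is admissible by Lemma~\ref{lem:amalgam}, and the arcs of $P[B]$ are exactly the pairs
\begin{equation}\label{eq:arcs}
\bigl((e,i),(e',j)\bigr)\quad\text{such that the head of $e$ is the tail of $e'$.}
\end{equation}
For $z\in X_{u,i}$, the vertex $z$ and $A'_{u,i}$ form a copy of $A$ in $P$.
Hence the arc in \eqref{eq:arcs} has colour $\ell(i,j)$.

A triangle in $P[B]$ would give a loop or a directed triangle in $D$, so the first outcome holds.

For the third outcome, let $c\colon B\to T$, and colour each arc $e$ of $D$ by the function $i\mapsto c(e,i)$.
This uses at most $k^m$ colours, and $\chi(D)>q=2^{k^m}$.
By Lemma~\ref{lem:he}, there are arcs $e,e'$ with the same function such that the head of $e$ is the tail of $e'$.
By Lemma~\ref{lem:label}, there are $i,j\in I$ with $c(e,i)=c(e',j)=\ell(i,j)$, as required.

It remains to prove that $B$ is tame; here we follow the colouring argument of \cite[Lemma~3.3]{NW26}.
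Property (T1) holds, with $B_z=W_{u,i}$ whenever $z\in X_{u,i}$ and $Y_u\neq\emptyset$.
For (T2), let $J$ be a subdigraph of $P[B]$ in which the set $U$ of vertices with out-degree at least $t$ is thin.
Then $\abs{U\cap X_{u,i}}\le s4^{\abs W}$ for all $u$ and $i$.
Let $Q$ be the spanning subdigraph of $D$ formed by the arcs $e$ with $(e,i)\in U$ for some $i$.
Its in-degrees are at most $ms4^{\abs W}$ and its out-degrees are at most $d$, so its maximum degree is at most $\Delta$.
By the choice of $D$, it is $2$-degenerate and hence $3$-colourable.
As $t+1\ge3$, we can assign a $t$-element set $f(u)\subseteq[t+1]$ to each $u\in V(D)$ so that vertices adjacent in $Q$ receive different sets.

Colour the vertices of $J$ in the order of their creation, giving each vertex $z=((w,u),i)$ a colour in $f(w)$.
When we reach $z$, its out-neighbours in $J$ have been coloured, with colours in $f(u)$, and its in-neighbours have not.
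If $z\in U$, then $(w,u)$ is an arc of $Q$, and we use a colour in the nonempty set $f(w)\setminus f(u)$.
Otherwise $z$ has fewer than $t$ out-neighbours in $J$, and some colour in $f(w)$ appears on none of them.
The result is a proper $(t+1)$-colouring of $J$.
This proves Lemma~\ref{lem:tame}.
\end{proof}

\section{Monochromatic cliques}\label{sec:finish}

\subsection{Finding a special triangle}

We now place one cone over many copies of all the tame sets provided by Lemma~\ref{lem:tame}.
Unless a monochromatic triangle appears, this produces a fan for a set of colours that had none.

\begin{lemma}\label{lem:triangle}
Under every $k$-rule, some ordered admissible system has a monochromatic special triangle.
\end{lemma}

\begin{proof}
Suppose that this fails for a $k$-rule $\varphi$.
Let $\mathcal T$ be the family, possibly empty, of all nonempty $T\subseteq[k]$ for which a $T$-fan exists.
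For $T\in\mathcal T$, let $P^T$ and $B^T$ be given by Lemma~\ref{lem:tame}.
Let $P$ be the disjoint union of all the systems $P^T$ and one isolated vertex, ordered one after another.
Let $C\subseteq V(P)$ consist of this isolated vertex and all the sets $B^T$.

Put $N:=2^kR$, and take $N$ disjoint copies of $P$, again ordered one after another.
Let $C_1,\ldots,C_N$ be the copies of $C$, and let $B$ be their union.
Form $G$ by adding a new last vertex $v$ with out-neighbourhood $B$, where $\sigma_v$ is any cyclic permutation of $B$.
Then $G-v$ is an admissible subsystem of $G$.

The set $B$ is a disjoint union of tame sets with no arcs between them, and (T1) and (T2) can be checked on each of these separately.
So $B$ is tame.
Since $G[B]$ is triangle-free, every clique containing $v$ has at most three vertices, and every triangle containing $v$ is special.
By Lemma~\ref{lem:amalgam}, it follows that $G$ is admissible.

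For $h\in[N]$, let $T_h:=\{\varphi(v,y):y\in C_h\}$, which is nonempty.
We claim that $T_h\notin\mathcal T$.
Otherwise $C_h$ contains a copy of $B^{T_h}$, on which the map $y\mapsto\varphi(v,y)$ takes values in $T_h$.
The third outcome of Lemma~\ref{lem:tame} then gives an arc that forms a monochromatic special triangle with $v$, contrary to our assumption.

By the choice of $N$, some set $T$ equals $T_h$ for at least $R$ indices $h_1<\cdots<h_R$.
Given $(a_1,\ldots,a_R)\in T^R$, choose $y_p\in C_{h_p}$ with $\varphi(v,y_p)=a_p$ for each $p\in[R]$.
These vertices lie in different copies of $P$, so they are pairwise nonadjacent, and $y_1<\cdots<y_R$.
Thus $G$ is a $T$-fan although $T\notin\mathcal T$, a contradiction.
This proves Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{Completing the clique}

It remains to extend the special triangle to a monochromatic $K_r$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
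Suppose that $\rho_r(G)\le k$ for every admissible system $G$, and let $\varphi$ be the $k$-rule given by Lemma~\ref{lem:rule}.
By Lemma~\ref{lem:triangle}, some ordered admissible system $M$ has a special triangle $S$ whose arcs all have the same colour $a$.
Fix an arc $e$ of $S$.

Add $r-3$ new vertices after those of $M$, and let $K$ consist of these and the vertices of $S$.
For each pair of vertices of $K$ that is not contained in $S$, take a fresh copy of $M$ and identify the ends of its copy of $e$ with this pair, respecting the order.
Call $M$ and these copies the \emph{pieces}, and let $G$ be their union.
Two pieces share at most one vertex.
Hence $G$ is a cone system, and every piece is a subsystem of it.
Adding the copies one at a time, we can extend the orders of all the pieces to a linear order of $G$.

Every base of $G$ is a base of a piece, and so it is tame by Lemma~\ref{lem:amalgam}.
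A vertex outside $K$ lies in only one piece, so every clique of $G$ lies in $K$ or in a piece.
Consequently $G$ is $K_{r+1}$-free, and each of its copies of $K_r$ contains a special triangle; for $K$ this triangle is $S$.
Thus $G$ is admissible.
But $K$ is a clique of size $r$ whose arcs all have colour $a$, contrary to the choice of $\varphi$.
This proves Theorem~\ref{thm:key}.
\end{proof}

\end{document}
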